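\documentclass[reqno]{amsproc}
\usepackage{amssymb}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\D}{\mathbf D}
\newcommand{\bt}{\mathbf t}
\newcommand{\CI}{\mathcal I}
\newcommand{\CO}{\mathcal O}
\newcommand{\CU}{\mathcal U}
\newcommand{\fn}{\mathfrak n}
\newcommand{\oF}{\overline F}
\newcommand{\wS}{\widetilde S}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{sbs}[thm]{}
\numberwithin{equation}{thm}
\renewcommand{\labelenumi}{\textup{(\arabic{enumi})}}

\begin{document}

\title[Enriques diagrams in every characteristic]
{Enriques diagrams and Hilbert schemes\\ in every characteristic}
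\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14C05; Secondary 14G17, 14H20, 13B22}
\keywords{Enriques diagrams, Hilbert schemes, complete ideals, Fitting
ideals, inseparability.}

\begin{abstract}
To a smooth family of surfaces $F/Y$ and an Enriques diagram $\D$, Kleiman
and Piene associated a universally injective map $\Psi$ from a smooth
$Y$-scheme of clusters of points to the Hilbert scheme of $F/Y$, and they
proved that $\Psi$ is an embedding in characteristic $0$. We read off from
$\D$ an integer $n(\D)$, and prove that $\Psi$ is an embedding if and only if
$n(\D)$ is invertible on $Y$. A guess of Tyomkin's follows for minimal
diagrams, and we list the exceptions among the others.

More precisely, we find equations for all the fibers of $\Psi$. Over an
algebraically closed field of characteristic $p$, the degree of $\Psi$ onto
its image is the $p$-part of $n(\D)$. The image can be singular, for every
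$p$. We determine the diagrams for which it is, locate the singular points,
and prove that the normalization is always smooth.
\end{abstract}

\maketitle

\section{Introduction}\label{sc:intro}

To count the singular curves in a linear system on a surface, one needs to
control the locus of curves of each equisingularity type. Kleiman and Piene
\cite{KP99} gained this control by means of the Hilbert scheme of points. A
type is encoded in an Enriques diagram $\D$, and the complete ideals with
diagram $\D$ form a subset $H(\D)$ of the Hilbert scheme. They proved that
$H(\D)$ is smooth when the surface is complex and $\D$ is minimal.

In \cite{KP11}, they treated any diagram $\D$ and any smooth map $F\to Y$
whose geometric fibers are irreducible surfaces. Building on work of Ro\'e
\cite{Roe04}, they constructed a smooth $Y$-scheme $F(\D,\theta)$ that
parameterizes the clusters of points with diagram $\D$, listed in an order
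$\theta$. Sending a cluster to its complete ideal gives a map
$$\Psi\colon F(\D,\theta)\big/\Aut(\D)\to\Hilb^d_{F/Y}
 \quad\text{where } d:=\textstyle\sum_V\binom{m_V+1}2;$$
here $m_V$ is the weight of the vertex $V$. The image is $H(\D)$. Their main
theorem \cite[Thm.~5.7]{KP11} says that $\Psi$ is universally injective, and
is an embedding in characteristic $0$.

In characteristic $p>0$, only special diagrams were settled. The map $\Psi$
is an embedding if all the vertices are roots \cite[Prp.~5.9]{KP11}. In
Appendix~B of \cite{KP11}, Tyomkin gave a series of diagrams for which $\Psi$
is inseparable, and a series for which it is an embedding. The appendix leaves
open which diagrams make $\Psi$ unramified, and its Guess~B.1 proposes that
$p>\frac12\sum m_V$ is sufficient.

The present paper answers this question for every diagram. The answer involves
a few combinatorial notions. A \emph{stem} is a maximal chain of consecutive
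vertices of equal weight. For a nonroot $V$, let $j_V$ be the number of
successors of $V$, itself included, that are proximate to its immediate
predecessor; for a root, set $j_V:=0$. Call $V$ a \emph{head} if $j_V\ne1$,
and a \emph{terminal} head if, in addition, no other head succeeds it. For a
terminal head $V$, set $g_V:=1$ if $V$ is a satellite; otherwise, let $g_V$ be
the greatest common divisor of $j_V$ and the lengths of the stems formed by
the successors of $V$. Let $n(\D)$ be the product of these $g_V$.

Our main result is Theorem~\ref{thmMain}. It says that \emph{$\Psi$ is an
embedding if and only if $n(\D)$ is invertible on $Y$}. It also says that, at
every geometric point of characteristic $p$, the dimension of the kernel of
the tangent map of $\Psi$ is the number of terminal heads $V$ with
$p\mid g_V$. By Corollary~\ref{corGuess}, Tyomkin's guess is therefore right
for minimal diagrams, the ones considered in his examples. Among arbitrary
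diagrams, the only counterexamples are those having a connected component that
consists of $p$ free vertices of weight $1$.

When $\Psi$ is not an embedding, one wants to know its degree, and whether
$H(\D)$ is smooth nevertheless. Theorem~\ref{thmImage} answers both questions
over an algebraically closed field of characteristic $p$. The degree is the
largest power of $p$ dividing $n(\D)$. The variety $H(\D)$ is smooth if and
only if $\D$ has no \emph{critical} head, a combinatorial notion introduced in
Definition~\ref{dfnWild}. Critical heads occur for every $p$, even in minimal
diagrams; so the smoothness theorem of \cite{KP99} fails in every positive
characteristic. The theorem also identifies the singular points of $H(\D)$,
and shows that its normalization is smooth. Corollary~\ref{corRel} treats
families, in equal and in mixed characteristic.

All these results come from Theorem~\ref{thmFiber}, which gives equations for
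the fibers of $\Psi$. A fiber parameterizes the infinitesimal deformations of
a cluster that leave its ideal fixed. We show that the curvilinear subscheme
defined by the first stem is cut out by a Fitting ideal of the ideal of the
cluster, even over an Artin ring. So this subscheme stays fixed too, and the
stem can only slide along it. We then blow up the stem, and repeat. Over a
field, the statement about the Fitting ideal is a case of Huneke and Swanson's
theorem \cite{HS95} that the Fitting ideals of a complete ideal are its
iterated adjoints. We give a direct proof over an Artin ring. From
\cite{KP11}, we use the construction of $\Psi$, its finiteness, and its
injectivity, but not the fact that it is an embedding in characteristic $0$.

Similar phenomena were found by Campillo, Greuel, and Lossen \cite{CGL07} in
the deformation theory of plane curve singularities. Their weak
equisingularity stratum need not be smooth, but becomes so after a finite
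purely inseparable base extension. That stratum lies in the base of a
deformation of a curve rather than in the Hilbert scheme, and we do not use
their results.

In short, Section~2 develops the combinatorics. Section~3 shows how to remove
the first stem from a deformation of a cluster. Section~4 finds the equations
of the fibers. Section~5 proves the theorems about $\Psi$ and $H(\D)$.
Appendix~A works out some examples, including a singular $H(\D)$. All schemes
are locally Noetherian, and all diagrams are finite and nonempty.

\section{Enriques diagrams}\label{sc:diag}

In this section, we divide an Enriques diagram into stems, group the stems
into blocks, and define the numerical characters that govern $\Psi$.

\begin{sbs}[Enriques diagrams]\label{sb:diag}
We use the terminology of \cite[2.1]{KP11}. In a forest, a vertex counts among
its own successors and predecessors. We write $V^-$ for the immediate
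predecessor of a nonroot $V$. An \emph{Enriques diagram} is a finite forest
$\D$, with integer weights $m_V\ge1$ and a relation $W\succ V$, read ``$W$ is
proximate to $V$,'' subject to three conditions.
\begin{enumerate}
\item Roots are proximate to nothing. A nonroot $V$ is proximate to $V^-$, and
possibly to one earlier predecessor $Q$. In the latter case, $V$ is called a
\emph{satellite} of $Q$, and all the vertices strictly between $Q$ and $V$ are
proximate to $Q$.
\item The Proximity Inequality $m_V\ge\sum_{W\succ V}m_W$ holds for all $V$.
\item Two immediate successors of a vertex are never satellites of the same
vertex.
\end{enumerate}
A vertex that is not a satellite is \emph{free}. The diagram is \emph{minimal}
if it has no free leaf of weight $1$. The successors of a vertex $V$ form an
Enriques diagram $\D_V$ with root $V$.
\end{sbs}

\begin{sbs}[Stems]\label{sb:stems}
If an immediate successor of $V$ has weight $m_V$, then it is the only vertex
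proximate to $V$, by the Proximity Inequality. Hence $\D$ is the disjoint
union of its maximal chains of consecutive vertices of equal weight. Call them
the \emph{stems}. Call the first vertex $V$ of a stem a \emph{leading vertex},
and write $k_V$ for the \emph{length} of the stem, its number of vertices. Any
successor of $V$ outside the stem succeeds the whole stem, and has weight less
than $m_V$.
\end{sbs}

\begin{sbs}[Heads and blocks]\label{sb:heads}
Let $V$ be a nonroot. By (1) and (3) of \ref{sb:diag}, the successors of $V$
that are proximate to $V^-$ form a chain, which starts at $V$. Call it the
\emph{contact chain} of $V$, and denote its length by $j_V$. Its vertices
other than $V$ are satellites of $V^-$. For a root $V$, set $j_V:=0$.

Call $V$ a \emph{head} if $j_V\ne1$. A head is a leading vertex; indeed, if
$j_V\ge2$, then $m_V<m_{V^-}$. The \emph{block} of a head $V$ is the set of
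vertices whose last preceding head is $V$. It is a union of stems. If $V$ is a
nonroot head and $V^-$ lies in the block of $P$, then call $P$ the
\emph{parent} of $V$, and $V$ a \emph{child} of $P$. Call a head
\emph{terminal} if it has no children; its block is then all of $\D_V$.

For a head $V$, let $\nu_V$ be the greatest common divisor of the lengths of
the stems in its block. Set
$$g_V:=\begin{cases}\gcd(j_V,\nu_V),&\text{if $V$ is free;}\\
 1,&\text{if $V$ is a satellite;}\end{cases}
 \qquad\text{and}\qquad n(\D):=\prod_{V\text{ terminal}}g_V.$$
In particular, $g_V=\nu_V$ for a root $V$.
\end{sbs}

\begin{dfn}\label{dfnWild}
Fix a prime $p$. Call a head $V$ \emph{wild} if it is a free nonroot, $j_V$ is
a power of $p$, and $pj_V$ divides $\nu_V$. Call a head $P$ \emph{critical} if
$p$ divides $g_P$, if $P$ is not terminal, and if all the children of $P$ are
terminal and wild. For $p=0$, no head is wild or critical.
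\end{dfn}

Note that, if $V$ is wild, then $g_V=j_V\ge p$ and $k_V\ge pj_V$.

\begin{lem}\label{lemSat}
Let $V$ be a head.
\begin{enumerate}
\item If $V$ is a satellite, then either $k_V=1$, or $V$ is the last vertex of
the contact chain of a head $V_0$ with $j_{V_0}>k_{V_0}$.
\item If $V$ is a free terminal nonroot, then every satellite succeeding $V$
lies in the contact chain of $V$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $W$ be a satellite of $Q$, and let $V_0$ be the immediate successor of $Q$
that precedes $W$. Then $W\ne V_0$, and $W$ lies in the contact chain of
$V_0$. So $V_0$ is a head.

For (1), take $W:=V$. As $V$ is leading, it lies beyond the stem of $V_0$;
hence, $j_{V_0}>k_{V_0}$. If $V$ is not last in the chain, then some immediate
successor of $V$ is a satellite of $Q$. Another is a satellite of $V^-$, since
$j_V\ge2$. Having two immediate successors, $V$ is the last vertex of its
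stem; so $k_V=1$.

For (2), let $W$ succeed $V$. As $V$ is terminal, $V_0$ precedes $V$. So $V$
lies in the contact chain of $V_0$. As $V$ is free, $V=V_0$.
\end{proof}

\section{Deformations of clusters}\label{sc:def}

In this section, we first state the facts needed from \cite{KP11}. Then we
study the deformations of a cluster that do not move its ideal. The key result
is Proposition~\ref{prpFitt}, which recovers the subscheme defined by the
first stem from the ideal.

\begin{sbs}[The map $\Psi$]\label{sb:psi}
Let $F\to Y$ be a smooth map whose geometric fibers are irreducible surfaces.
Let $\D$ be an Enriques diagram, and $\theta$ a numbering of its vertices that
is compatible with succession. For a $Y$-scheme $T$, consider the sequences of
sections over $T$, one for each vertex, each lying in the blowup of $F_T$
along the earlier ones. Require the section of $W$ to be a subscheme of the
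strict transform of the exceptional divisor of an earlier $V$ if $W\succ V$,
and to be disjoint from it otherwise. The following facts are proved in
\cite{KP11}.
\begin{enumerate}
\item These sequences are the $T$-points of a smooth $Y$-scheme $F(\D,\theta)$
with irreducible geometric fibers. Up to canonical isomorphism, it does not
depend on $\theta$. The group $\Aut(\D)$ acts freely on it, and the quotient,
which we denote by $\oF$, is also $Y$-smooth with irreducible geometric
fibers. See Theorem~3.10, Proposition~4.3, and Corollaries~4.4 and~4.5.
\item Given a sequence, let $\varphi$ be the composition of the blowups, and
$E_V$ the total transform of the exceptional divisor of $V$. Then
$\varphi_*\CO(-\sum m_VE_V)$ is the ideal of a $T$-flat subscheme of $F_T$ of
length $d$. It does not depend on $\theta$, and its formation commutes with
changing $T$. See Proposition~5.4 and its proof. We call it the \emph{ideal
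of the sequence}.
\item The resulting map $\Psi\colon\oF\to\Hilb^d_{F/Y}$ is universally
injective, its image is $H(\D)$, and its formation commutes with changing $Y$.
It factors as a finite map $\oF\to\CU$ followed by the inclusion of an open
subscheme $\CU$. See Proposition~5.4 and the proof of Theorem~5.7.
\item Over a field, the order of the ideal at a root $V$ is $m_V$. Pull the
ideal back to the blowup at $V$, and divide it by the $m_V$th power of the
ideal of the exceptional curve. The result, the \emph{transform}, is the ideal
of the remaining points. See Subsection~5.1.
\end{enumerate}
\end{sbs}

\begin{sbs}[Stationary deformations]\label{sb:stat}
For the rest of this section and the next, let $K$ be an algebraically closed
field of characteristic $p\ge0$, and $S$ a smooth irreducible surface over
$K$. Fix a \emph{cluster} $\bt$, that is, a $K$-point of $S(\D,\theta)$, and
let $\CI$ be its ideal. We identify the vertices of $\D$ with the points of
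$\bt$. For a vertex $V$, let $O_V$ be the local ring at $V$ of the surface
obtained by blowing up the other predecessors of $V$. On that surface, the
successors of $V$ form a cluster $\bt_V$ with diagram $\D_V$.

Let $A$ be a local Artin $K$-algebra with residue field $K$ and maximal ideal
$\fn$. A \emph{deformation} of $\bt$ is an $A$-point of $S(\D,\theta)$ lifting
$\bt$. Note that the disjointness conditions in \ref{sb:psi} hold
automatically for any lifting of the points of $\bt$. Call a deformation
\emph{stationary} if its ideal is $\CI\otimes A$.

The quotient map $S(\D,\theta)\to S(\D,\theta)/\Aut(\D)$ is \'etale. So by
\ref{sb:psi}(3), the fiber of $\Psi$ through $\bt$ is the spectrum of a finite
local $K$-algebra $B_\bt$, and the $K$-algebra maps $B_\bt\to A$ correspond to
the stationary deformations. A deformation amounts to one for each connected
component of $\D$, and is stationary if and only if they all are.

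We often use the following consequence of Nakayama's lemma. Let $N\subset N'$
be ideals of an $A$-algebra $R$. Then
\begin{equation}\label{eqNak}
\text{$N=N'$ if $R/N'$ is $A$-flat and $N$, $N'$ have the same image in
$R/\fn R$.}
\end{equation}

Finally, we say that a smooth relative curve \emph{passes through} a chain of
sections if it contains the first, its strict transform contains the second,
and so forth.
\end{sbs}

\begin{lem}\label{lemChain}
Let $x,y$ be regular parameters of the local ring $O$ at a closed point $V_1$
of $S$. Let $V_1,\dots,V_k$ be the first $k$ infinitely near points on the
curve $y=0$. Set $R:=O\otimes A$.
\begin{enumerate}
\item The deformations of the chain $V_1,\dots,V_k$ correspond bijectively to
the pairs $(s,\psi)$ where $s\in\fn$ and $\psi\in\fn[x]$ has degree less than
$k$. The first section is $x=s$, $y=\psi(s)$, and the curve $y=\psi(x)$ passes
through all of them.
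\item Set $z:=(x-s)^k$ and $w:=y-\psi$ and $J_A:=(z,w)$. Let $\wS$ be the
blowup of $\Spec R$ along the $k$ sections. Then $J_A$ generates
$\CO_{\wS}(-\sum E_{V_i})$, and the direct image of
$\CO_{\wS}(-m\sum E_{V_i})$ is $J_A^m$ for all $m\ge1$.
\item The scheme $\Spec R[w/z]$ is open in $\wS$, and in it, the last
exceptional divisor has equation $x=s$. It contains every point of that
divisor but one. The missing point lies on the strict transform of the
preceding exceptional divisor if $k\ge2$, and on that of $x=s$ if $k=1$.
\item Let $f\in R$ lift an equation of a smooth curve through $V_1,\dots,V_j$
where $j\le k$. Then $f=0$ passes through the first $j$ sections if and only
if $f\in((x-s)^j,\,w)$.
\end{enumerate}
\end{lem}
\begin{proof}
The first section has equations $x=s$ and $y=a_0$ for unique $s,a_0\in\fn$.
Near $V_2$, the blowup has coordinates $x$ and $y':=(y-a_0)/(x-s)$, and the
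exceptional divisor is $x=s$. So the second section has equations $x=s$ and
$y'=a_1$, with $a_1\in\fn$ arbitrary. Continue, and set
$\psi:=\sum_{i<k}a_i(x-s)^i$. Then (1) holds.

Since $x,y$ are \'etale coordinates, there is an $A$-automorphism of $R$ that
lifts the identity of $O$ and carries $x,y$ to $x-s,w$. So to prove the rest,
we may assume $s=0$ and $\psi=0$. Then (2) and (3) follow by flat base change
from the case $A=K$. There they are standard: the $i$th blowup has the chart
$\Spec O[y/x^i]$, and the powers of $(x^k,y)$ are complete.

For (4), suppose $f=ax^i+by$ where $0\le i<j$. The $i$th strict transform of
$f=0$ has equation $a+b(y/x^i)=0$. It contains the section $x=y/x^i=0$ if and
only if $a\in(x,y)$, that is, if and only if $f\in(x^{i+1},y)$. Now use
induction on $i$.
\end{proof}

\begin{sbs}[The first stem]\label{sb:first}
Assume $\D$ is connected. Let $V_1,\dots,V_k$ be the stem of its root, and $m$
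their weight. They are the only vertices of weight at least $m$. For $i<k$,
only $V_{i+1}$ is proximate to $V_i$; so the stem consists of free points, and
lies on a smooth curve.

Set $O:=O_{V_1}$. Call regular parameters $x,y$ of $O$ \emph{adapted} if the
stem lies on $y=0$ and if no immediate successor of $V_1$ lies on the strict
transform of $x=0$. Such parameters exist; fix a pair. Let $U$ range over the
immediate successors of $V_k$. By Lemma~\ref{lemChain}(3), each $U$ lies in
$\Spec O[y/x^k]$.

Keep the notation of Lemma~\ref{lemChain}. A deformation of $\bt$ consists of
a pair $(s,\psi)$ and, for each $U$, a lifting of $\bt_U$ to a sequence on
$\wS$ with diagram $\D_U$, subject to one condition: the curve $x=s$ must pass
through the sections of the contact chain of $U$.

Let $I_A\subset R$ be the ideal of the deformation. Let $R_U$ be the local
ring of $\wS$ at $U$, and $I_{U,A}\subset R_U$ the ideal of the lifting of
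$\bt_U$. Both $R/I_A$ and $R_U/I_{U,A}$ are $A$-flat by \ref{sb:psi}(2). The
projection formula and Lemma~\ref{lemChain}(2) yield
\begin{equation}\label{eqPush}
I_A=\{\,f\in J_A^m\mid f\in z^mI_{U,A}\text{ for all }U\,\}.
\end{equation}
In particular, $z^{-m}I_AR_U\subset I_{U,A}$. These two ideals have the same
image in $O_U$ by \ref{sb:psi}(4). Hence \eqref{eqNak} yields
\begin{equation}\label{eqPull}
I_AR_U=z^mI_{U,A}.
\end{equation}
We write $I$, $J$, and $I_U$ for the ideals in the case $A=K$.
\end{sbs}

\begin{prp}\label{prpFitt}
In the setup of \textup{\ref{sb:first}}, the $m$th Fitting ideal of the
$R$-module $I_A$ is $J_A$.
\end{prp}
\begin{proof}
Since $R/I_A$ is $A$-flat, its minimal free resolution reduces modulo $\fn$ to
that of $O/I$. So it has the form
$$0\to R^r\xrightarrow{\ M\ }R^{r+1}\to R\to R/I_A\to0.$$
Let $N_A$ be the ideal of entries of $M$, and $N$ its image in $O$. By the
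Hilbert--Burch theorem \cite[Thm.~20.15]{Eis95}, $I$ is generated by the
$r\times r$ minors of the reduction of $M$. So $I\subset N^r$. As $I$ has
order $m$, it follows that $r\le m$.

Let us check that $(I_A:z)=(I_A:J_A)$. Suppose $fz\in I_A$. Then
$fz\in J_A^m$. As $z,w$ is a regular sequence, the graded ring of $J_A$ is a
polynomial ring over $R/J_A$ in their initial forms; hence, $f\in J_A^{m-1}$.
So $fw\in J_A^m$. Also, $fw=(w/z)fz\in z^mI_{U,A}$ for all $U$, because
$w/z\in R_U$. Thus $fw\in I_A$ by \eqref{eqPush}, as required.

Compute $\Tor_2^R(R/I_A,R/J_A)$ both from the above resolution and from the
Koszul complex of $z,w$. We get
$$\ker(M\otimes R/J_A)\cong(I_A:J_A)/I_A=(I_A:z)/I_A.$$
The last module is the kernel of multiplication by $z$ on $R/I_A$. So it has
the same length as the cokernel $R/(I_A+zR)$. But
$I_A\subset J_A^m\subset(z,w^m)$. Hence this length is at least $mk\ell$,
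where $\ell$ is the length of $A$. On the other hand, the source $(R/J_A)^r$
of $M\otimes R/J_A$ has length $rk\ell$. Therefore, $r=m$ and
$M\otimes R/J_A=0$. Thus $\Fitt_m(I_A)=N_A\subset J_A$.

By \eqref{eqNak}, it remains to prove $N=J$. As $I\subset N^m$ and $I$ has
order $m$, the ideal $N$ has order $1$. So $N=(\xi^l,\eta)$ for some regular
parameters $\xi,\eta$ and some $l$. Consider the first $l$ points on $\eta=0$.
By induction on $i$ and \ref{sb:psi}(4), the transform of $I$ at the $i$th
point lies in $(\xi^{l-i+1},\,\eta/\xi^{i-1})^m$, and so this point belongs to
$\bt$ and has weight $m$. Hence $l\le k$. But $N\subset J$, and their
colengths are $l$ and $k$. Thus $N=J$.
\end{proof}

Suppose $\psi=0$ and $(x-s)^k=x^k$. Then $R[w/z]=O[y/x^k]\otimes A$. So
$R_U=O_U\otimes A$, and the lifting of $\bt_U$ is a deformation of $\bt_U$ in
the sense of \ref{sb:stat}. This observation gives meaning to the last
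condition in the next corollary.

\begin{cor}\label{corStep}
In the setup of \textup{\ref{sb:first}}, a deformation of $\bt$ is stationary
if and only if $\psi=0$ and $(x-s)^k=x^k$ and the induced deformation of each
$\bt_U$ is stationary.
\end{cor}
\begin{proof}
Suppose $I_A=I\otimes A$. Fitting ideals commute with base change; so
Proposition~\ref{prpFitt} yields $J_A=(x^k,y)R$. This ideal therefore contains
$\psi$ and $(x-s)^k-x^k$. Both are polynomials in $x$ of degree less than $k$;
so both vanish. Then \eqref{eqPull} yields $I_{U,A}=I_U\otimes A$.

Conversely, if the three conditions hold, then $I\otimes A\subset I_A$ by
\eqref{eqPush}, and equality holds by \eqref{eqNak}.
\end{proof}

\section{The fibers}\label{sc:fib}

In this section, we iterate Corollary~\ref{corStep} to compute the algebra
$B_\bt$. Proposition~\ref{prpStems} presents it with one generator for each
stem. Theorem~\ref{thmFiber} simplifies the presentation to one with a
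generator for each head. The diagram $\D$ need not be connected.

For $n\ge1$, let $q(n)$ be the largest power of $p$ dividing $n$; if $p=0$,
set $q(n):=1$. Let $X$ be a variable, $s\in\fn$, and $q:=q(n)$. Then
$(X-s)^n=(X^q-s^q)^{n/q}$. Looking at the coefficient of $X^{n-q}$, we see
that
\[
(X-s)^n=X^n\quad\text{if and only if}\quad s^{q(n)}=0.\tag{$*$}
\]
Also, as $s$ is nilpotent, each element of $A[[X]]$ has a unique expansion in
powers of $X-s$.

\begin{sbs}[Coordinates and parameters]\label{sb:coord}
For each leading vertex $V$, choose parameters $x_V,y_V$ of $O_V$ adapted to
$\bt_V$. Suppose $V$ is not a root, and let $W$ be the leading vertex of the
stem containing $V^-$. Then $x_W$ is an equation at $V$ of the exceptional
curve of $V^-$. The points of $\bt_V$ on this curve are those of the contact
chain of $V$. So if $j_V=1$, then we can take $x_V:=x_W$, and we always do.

In any case, the completion of $O_V/(y_V)$ is $K[[x_V]]$. Write the image of
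$x_W$ in it as $\phi_V(x_V)$, where $\phi_V\in K[[X]]$. If $j_V<k_V$, then
$\phi_V$ has order exactly $j_V$. If $j_V=1$, then $\phi_V=X$.

By Corollary~\ref{corStep} and induction, a stationary deformation of $\bt$
induces one of $\bt_V$ for each leading vertex $V$. There the stem of $V$ is
deformed by a pair $(s_V,0)$. Call the $s_V\in\fn$ the \emph{parameters} of
the deformation. They determine it.
\end{sbs}

\begin{lem}\label{lemCurve}
Assume $\D$ is connected with root $V$, and set $k:=k_V$. Let $f\in O_V$
define a smooth curve that passes through exactly $j\ge1$ points of $\bt$, and
let $\phi(x_V)$ be its restriction to $y_V=0$. Say the last of the $j$ points
is the $j^*$th vertex of the stem of $V^*$. Fix a stationary deformation and
$c\in\fn$. Then the curve $f=c$ passes through the corresponding $j$ sections
if and only if
$$\begin{cases}
\phi(X)-c\in(X-s_V)^jA[[X]],&\text{when }j<k;\\
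c=0\text{ and }(X-s_{V^*})^{j^*}=X^{j^*},&\text{when }j\ge k.
\end{cases}$$
\end{lem}
\begin{proof}
The case $j<k$ is Lemma~\ref{lemChain}(4). In this case, $\phi$ is $X^j$ times
a unit, $V^*=V$, and $j^*=j$. So if $c=0$, the condition reads
$(X-s_{V^*})^{j^*}=X^{j^*}$ here as well.

Suppose $j\ge k$. Then $f\in(x_V^k,y_V)$, and $(x_V-s_V)^k=x_V^k$. So by
Lemma~\ref{lemChain}(4), the curve $f=c$ passes through the first $k$ sections
if and only if $c=0$. If $j=k$, we are done. Suppose $j>k$ and $c=0$, and let
$U$ be the next point on the curve. The strict transform at $U$ has equation
$f/(x_V-s_V)^k=0$; in other words, it is defined by the element $f/x_V^k$ of
$O_U$. Now apply induction on $j$ to this element and $\bt_U$, with $c=0$.
\end{proof}

\begin{prp}\label{prpStems}
The stationary deformations of $\bt$ correspond bijectively, and functorially
in $A$, to the families of elements $s_V\in\fn$, indexed by the leading
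vertices, that satisfy the following conditions. For every leading vertex $V$,
\begin{equation}\label{E1}
(X-s_V)^{k_V}=X^{k_V}.
\end{equation}
If $V$ is not a root, then, with $W$ as in \textup{\ref{sb:coord}},
\begin{align}
&\phi_V(X)-s_W\in(X-s_V)^{j_V}A[[X]]&&\text{when }j_V<k_V;\label{E2}\\
&s_W=0\text{ and }(X-s_{V^*})^{j^*}=X^{j^*}&&\text{when }j_V\ge k_V.\label{E3}
\end{align}
Here the contact chain of $V$ ends at the $j^*$th vertex of the stem of $V^*$.
\end{prp}
\begin{proof}
Use induction on the number of stems. We may assume $\D$ is connected, say
with root $W$. By \ref{sb:first} and Corollary~\ref{corStep}, a stationary
deformation consists of an $s_W$ satisfying \eqref{E1} and a stationary
deformation of each $\bt_U$, such that the curve $x_W=s_W$ passes through the
sections of the contact chain of $U$. By Lemma~\ref{lemCurve}, this last
requirement is \eqref{E2} or \eqref{E3} for $V:=U$.
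\end{proof}

\begin{dfn}\label{dfnSpecial}
Let $V$ be a wild head, and set $j:=j_V$. Then $\phi_V=\sum_{l\ge j}c_lX^l$
with $c_j\ne0$. For $0\le i<j$, set
$$\phi_{V,i}(u):=c_{j+i}u+c_{2j+i}u^2+\dotsb,\quad\text{so that}\quad
 \phi_V(X)=\textstyle\sum_{i<j}X^i\phi_{V,i}(X^j).$$
Call $V$ \emph{special}, for $\bt$ and the chosen coordinates, if
$c_{j+1}=\dots=c_{2j-1}=0$.
\end{dfn}

\begin{thm}\label{thmFiber}
The algebra $B_\bt$ is the quotient of the power series ring over $K$ in
variables $s_V$, one for each head $V$, by the following relations, in which
$P$ denotes the parent of $V$. If $V$ is not wild, then
\begin{equation}\label{R1}
s_V^{q(g_V)}=0,\quad\text{and}\quad s_P=0\text{ unless $V$ is a root.}
\end{equation}
If $V$ is wild, then
\begin{equation}\label{R2}
s_V^{q(\nu_V)}=0,\quad s_P=\phi_{V,0}(s_V^{j_V}),\quad\text{and}\quad
\phi_{V,i}(s_V^{j_V})=0\text{ for }0<i<j_V.
\end{equation}
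\end{thm}
\begin{proof}
We must show that the conditions of Proposition~\ref{prpStems} are equivalent
to these relations.

First, let $V$ be a leading vertex that is not a head; so $j_V=1$. If
$k_V\ge2$, then \eqref{E2} says $s_V=s_W$. If $k_V=1$, then \eqref{E1} says
$s_V=0$, and \eqref{E3} says $s_V=s_W=0$. So, given \eqref{E1}, the conditions
for such $V$ just say that the stems of each block share one parameter, that
of its head. Assume so. By $(*)$, the conditions \eqref{E1} then amount to
\begin{equation}\label{E4}
s_V^{q(\nu_V)}=0\quad\text{for every head }V.
\end{equation}
Since $g_V$ divides $\nu_V$, our relations imply \eqref{E4} too. So assume
\eqref{E4}. For a root, \eqref{R1} says nothing more. It remains to consider
the nonroot heads $V$. For them, $s_W=s_P$. Write $j:=j_V\ge2$ and $k:=k_V$.

If $V$ is wild, then $j<k$ and $(X-s_V)^j=X^j-s_V^j$. The remainder of
$\phi_V$ modulo this polynomial is $\sum_{i<j}X^i\phi_{V,i}(s_V^j)$. So
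\eqref{E2} is equivalent to \eqref{R2}.

Next, we make two observations. Suppose $j<k$ and $s_V^{q(j)}=0$. Then
$(X-s_V)^j=X^j$, which divides $\phi_V$. Hence
\begin{equation}\label{O1}
\text{if $j<k$ and $s_V^{q(j)}=0$, then \eqref{E2} is equivalent to $s_P=0$.}
\end{equation}
Suppose instead that $j\ge k$ and that the contact chain of $V$ stays in the
block of $V$. Then $s_{V^*}=s_V$, and $j-j^*$ is a multiple of $\nu_V$. So
\eqref{E4} and $(*)$ give $(X-s_V)^{j-j^*}=X^{j-j^*}$. Hence
\begin{equation}\label{O2}
\text{in this case, \eqref{E3} is equivalent to $s_P=0$ and $s_V^{q(j)}=0$.}
\end{equation}

Now assume the relations of the theorem, and let $V$ be a nonroot head that is
not wild. Then $s_P=0$, and $s_V^{q(j)}=0$ since $g_V$ divides $j$. By
\eqref{O1} and \eqref{O2}, the condition for $V$ holds if its contact chain
stays in its block. If not, then the chain ends in the block of another head
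$V'$, which lies in the chain. So $V'$ is a satellite, and
$s_{V^*}=s_{V'}=0$ by \eqref{R1}. Thus \eqref{E3} holds.

Conversely, assume the conditions of Proposition~\ref{prpStems}. Let $V$ be a
satellite head. Then $s_V=0$ by Lemma~\ref{lemSat}(1): either $k_V=1$ and
\eqref{E1} applies, or else \eqref{E3} applies to $V_0$, with $V^*=V$ and
$j^*=1$. Also, $s_P=0$ by \eqref{O1} or \eqref{E3}. Thus \eqref{R1} holds for
satellite heads.

Finally, let $V$ be a free nonroot head that is not wild. It suffices to prove
$s_V^{q(j)}=0$. Indeed, then $s_V^{q(g_V)}=0$ by \eqref{E4}, and $s_P=0$ by
\eqref{O1} or \eqref{E3}. There are three cases.

Suppose $j\ge k$. If the contact chain stays in the block, use \eqref{O2}. If
not, then it contains a child of $V$, which is a satellite; so $s_V=0$ by
\eqref{R1} for that child.

Suppose $j<k$ and $j$ is a power of $p$. As $V$ is not wild, $q(\nu_V)$
divides $j$; use \eqref{E4}.

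Suppose $j<k$ and $j$ is not a power of $p$. Set $q:=q(j)$; then $0<j-q<j$.
Say $\phi_V=\sum_{l\ge j}c_lX^l$, and expand it in powers of $X-s_V$. By
\eqref{E2}, the coefficient of $(X-s_V)^{j-q}$ vanishes; that is,
$$s_V^q\Bigl(c_j\tbinom jq+c_{j+1}\tbinom{j+1}{q+1}s_V+\dotsb\Bigr)=0.$$
But $c_j\ne0$, and $\binom jq=j/q\ne0$ in $K$. So the second factor is a unit,
and $s_V^q=0$. The proof is complete.
\end{proof}

\begin{cor}\label{corLength}
\textup{(1)} The embedding dimension of $B_\bt$ is the number of terminal heads
$V$ such that $g_V=0$ in $K$.

\textup{(2)} The length of $B_\bt$ is at least $q(n(\D))$. It is larger if and
only if $\D$ has a critical head whose children are all special.

\textup{(3)} If $\D$ has no critical head, then $s_P=0$ in $B_\bt$ for every
nonterminal head $P$.
\end{cor}
\begin{proof}
Let $B^\circ$ be the quotient of $B_\bt$ by the $s_P$ with $P$ nonterminal.
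For a wild $V$, the series $\phi_{V,0}(u)$ is $u$ times a unit, and
$q(g_V)=j_V$. So Theorem~\ref{thmFiber} yields
$$B^\circ=\bigotimes_{V\text{ terminal}}K[s_V]\big/\bigl(s_V^{q(g_V)}\bigr).$$
This algebra has length $q(n(\D))$. By the same theorem, each nonterminal
$s_P$ lies in the square of the maximal ideal of $B_\bt$. So (1) holds. For
(2) and (3), it suffices to prove that $B_\bt\ne B^\circ$ if and only if some
critical head has only special children.

Suppose $B_\bt\ne B^\circ$. Choose a nonterminal head $P$ with $s_P\ne0$, such
that no other successor of $P$ has these properties. Let $V$ be a child of
$P$, and set $u:=s_V^{j_V}$. By \eqref{R1}, $V$ is wild. By \eqref{R2},
$u\ne0$. So $s_V\ne0$, and $V$ is terminal. For $0<i<j_V$, we have
$\phi_{V,i}(u)=0$; as $u\ne0$, the linear coefficient of $\phi_{V,i}$ must
vanish. So $V$ is special. Lastly, $p$ divides $g_P$: this is automatic if $P$
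is wild, and follows from \eqref{R1} if not. Thus $P$ is critical.

Conversely, let $P$ be a critical head whose children $V$ are all special. Let
$c_V$ be the leading coefficient of $\phi_V$. Form $A$ by adjoining to
$K[\epsilon]/(\epsilon^2)$, for each child $V$, a root $\sigma_V$ of the
equation $c_V\sigma_V^{j_V}=\epsilon$. Then $A$ is free over
$K[\epsilon]/(\epsilon^2)$; so $\epsilon\ne0$ in $A$. Set $s_P:=\epsilon$, set
$s_V:=\sigma_V$ for the children, and set the other parameters equal to $0$.
The relations \eqref{R2} hold for each child $V$, since $\sigma_V^{2j_V}=0$
and $q(\nu_V)\ge2j_V$ and $V$ is special. The relations for $P$ hold, since
$p\mid g_P$ and $\epsilon^p=0$. The others hold trivially. Thus $s_P\ne0$ in
$B_\bt$.
\end{proof}

\begin{lem}\label{lemExist}
There is a cluster with diagram $\D$, and a choice of coordinates, for which
every child of every critical head is special. There is also one for which
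none is.
\end{lem}
\begin{proof}
Start with any cluster and coordinates, and fix $c\in K$. Let $V$ be a child
of a critical head $P$, and set $j:=j_V$. The exceptional curve of $V^-$ is
$x_P=0$, and it is the only one through $V$, as $V$ is free. Choose $\xi$ so
that $\xi,x_P$ are regular parameters of $O_V$, and set
$\eta:=x_P-\xi^j-c\xi^{j+1}$.

The curve $\eta=0$ meets $x_P=0$ with multiplicity $j$. So its first $k_V$
points have the proximities prescribed for the stem of $V$; replace the stem
by them. The remaining successors of $V$ are free by Lemma~\ref{lemSat}(2);
choose them anew, as general points of the appropriate exceptional curves. We
get a cluster with diagram $\D$, for which we may take $x_V:=\xi$ and
$y_V:=\eta$, and may keep the coordinates outside $\D_V$. Then
$\phi_V=X^j+cX^{j+1}$. As $j\ge2$, the head $V$ is special if and only if
$c=0$. Since each such $V$ is terminal, we can modify them all independently.
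\end{proof}

\section{The Hilbert scheme}\label{sc:Hilb}

In this section, we return to the family $F/Y$ and the map
$\Psi\colon\oF\to\Hilb^d_{F/Y}$ of \ref{sb:psi}. We prove the main result,
Theorem~\ref{thmMain}, and derive Tyomkin's guess. Then we describe the image
$H(\D)$, first over a field and then in families.

\begin{thm}\label{thmMain}
Let $\D$ be an Enriques diagram. The map $\Psi$ is an embedding if and only if
$n(\D)$ is invertible on $Y$.

Furthermore, at any point of $\oF$ with values in an algebraically closed
field $K$, the dimension of the kernel of the tangent map of $\Psi$ over $Y$
is the number of terminal heads $V$ such that $g_V=0$ in $K$.
\end{thm}
\begin{proof}
Lift the point to a cluster $\bt$ on the surface $F_K$. Forming $\Psi$
commutes with base change. So the geometric fiber of $\Psi$ through the point
is $\Spec B_\bt$, and the kernel in question is its tangent space. Thus the
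second assertion is Corollary~\ref{corLength}(1).

In particular, $B_\bt=K$ if and only if $n(\D)\ne0$ in $K$. Now, $\oF\to\CU$
is finite. So by Nakayama's lemma, it is a closed embedding if and only if
each of its nonempty geometric fibers is a reduced point. Since $\oF\to Y$ is
surjective, the first assertion follows.
\end{proof}

\begin{cor}\label{corGuess}
Assume $Y$ is a nonempty scheme of characteristic $p>\frac12\sum_Vm_V$. Then
$\Psi$ is an embedding, except precisely when some connected component of $\D$
consists of $p$ free vertices of weight $1$. In particular, $\Psi$ is an
embedding if $\D$ is minimal.
\end{cor}
\begin{proof}
Suppose $p\mid g_V$ for a terminal head $V$. Then every stem of $\D_V$ has
length divisible by $p$. If $V$ is not a root, then $m_{V^-}\ge j_V\ge p$, and
so $\sum m_W\ge2p$, contrary to hypothesis. So $V$ is a root. As
$\sum m_W<2p$, the component $\D_V$ is a single stem, of length $p$ and weight
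$1$. Its vertices are free; so $\D$ is not minimal. Conversely, a component of
$p$ free vertices of weight $1$ is a single stem, and its root $V$ is a
terminal head with $g_V=p$.
\end{proof}

\begin{lem}\label{lemFlat}
Let $f\colon Z\to H$ be a finite bijective map of integral schemes of finite
type over an algebraically closed field, with $Z$ smooth. Then $\deg f$ is the
least length of a closed fiber, and $H$ is smooth at a closed point if and
only if the fiber over it has this length.
\end{lem}
\begin{proof}
The sheaf $f_*\CO_Z$ has generic rank $\deg f$. As $H$ is integral, the fiber
over a closed point $h$ has length at least $\deg f$, with equality if and
only if $f$ is flat over $h$. As $Z$ is regular and $f$ is finite, $f$ is flat
over $h$ if and only if $H$ is regular at $h$; see
\cite[Thms.~23.1 and 23.7]{Mat86}.
\end{proof}

\begin{thm}\label{thmImage}
Assume $Y=\Spec K$ with $K$ algebraically closed of characteristic $p>0$. Give
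$H(\D)$ its reduced structure.
\begin{enumerate}
\item The map $\oF\to H(\D)$ is finite and purely inseparable, and its degree
is the largest power of $p$ dividing $n(\D)$.
\item The variety $H(\D)$ is singular at the image of a cluster $\bt$ if and
only if $\D$ has a critical head whose children are all special for $\bt$.
\item The variety $H(\D)$ is smooth if and only if $\D$ has no critical head.
\item The normalization of $H(\D)$ is smooth. So $H(\D)$ is normal at a point
only if it is smooth there.
\end{enumerate}
\end{thm}
\begin{proof}
The map is finite and universally injective by \ref{sb:psi}(3). Set
$N:=q(n(\D))$. By Corollary~\ref{corLength}(2) and Lemma~\ref{lemExist}, the
least length of a closed fiber is $N$. So Lemma~\ref{lemFlat} yields (1) and,
with Corollary~\ref{corLength}(2), also (2). Then Lemma~\ref{lemExist} yields
(3).

To prove (4), form a diagram $\D'$ with the same forest and proximities as
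$\D$, but with new weights: increase the difference $m_V-\sum_{W\succ V}m_W$
by $1$ if $V$ lies in a nonterminal block, and leave it unchanged otherwise.
The heads and blocks depend only on the forest and proximities. So
$\Aut(\D')=\Aut(\D)$, and the map $\Psi'$ associated to $\D'$ has the same
source $\oF$. The weights in the terminal blocks are unchanged; so
$n(\D')=n(\D)$. In the other blocks, each stem of $\D'$ has length $1$; so
$\D'$ has no critical head. Hence every nonempty closed fiber of $\Psi'$ has
length $N$.

Consider a deformation of a cluster $\bt$ that is stationary for $\D'$. By
Corollary~\ref{corLength}(3), it is trivial on the nonterminal blocks. It
induces a stationary deformation of $\bt_V$ for each terminal head $V$, and
$\D'_V=\D_V$. So, by repeated use of Corollary~\ref{corStep}, it is stationary
for $\D$. Therefore, the finite map
$$(\Psi,\Psi')\colon\oF\to H(\D)\times H(\D')$$
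has the same closed fibers as $\Psi'$. Let $\widetilde H$ be its reduced
image. By Lemma~\ref{lemFlat}, $\widetilde H$ is smooth, and
$\oF\to\widetilde H$ has degree $N$. The projection $\widetilde H\to H(\D)$ is
proper and bijective, so finite, and it has degree $1$ by (1). Thus
$\widetilde H$ is the normalization.
\end{proof}

\begin{cor}\label{corRel}
Consider the condition that $H(\D)$ be the support of a $Y$-smooth subscheme
of $\Hilb^d_{F/Y}$.
\begin{enumerate}
\item It holds if $n(\D)$ is invertible on $Y$.
\item If $Y$ is a nonempty scheme of characteristic $p>0$, then it holds if
and only if $\D$ has no critical head.
\item If $Y$ is the spectrum of a discrete valuation ring of mixed
characteristic $(0,p)$, then it holds if and only if $p\nmid n(\D)$.
\end{enumerate}
\end{cor}
\begin{proof}
Theorem~\ref{thmMain} yields (1), since $\oF$ is $Y$-smooth.

For (3), suppose $H$ is a $Y$-smooth subscheme with support $H(\D)$. Then $H$
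is normal and integral. As $\oF$ is integral, $\Psi$ factors through a finite
map $\oF\to H$. By Theorem~\ref{thmMain}, this map is an isomorphism over the
generic point of $Y$. So it is an isomorphism, and $p\nmid n(\D)$ by the same
theorem. The converse is a case of (1).

In (2), the condition implies that there is no critical head by
Theorem~\ref{thmImage}(3), because the geometric fibers of a smooth $Y$-scheme
are reduced and smooth. Conversely, assume there is no critical head. Let $H$
be the scheme-theoretic image of $\oF\to\CU$, and let us prove that it is
$Y$-smooth at a given point $h$.

Forming $H$ commutes with flat base change, and smoothness can be checked
after one. So by \cite[Ch.~0, (10.3.1)]{EGAIII}, we may assume that
$Y=\Spec\Lambda$, where $\Lambda$ is a complete local ring with algebraically
closed residue field $K$, and that $h$ is a $K$-point of the closed fiber. As
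$\Lambda$ has characteristic $p$, it contains a copy of $K$. Let $t\in\oF$ be
the unique point over $h$. Then $\widehat\CO_{H,h}$ is the image of the map
$\widehat\CO_{\CU,h}\to\widehat\CO_{\oF,t}$.

These two rings prorepresent the deformations of the ideal and of the cluster
over Artin $\Lambda$-algebras. So the map depends only on the completions of
$F$ at the roots of the cluster, each of which is $\Lambda[[x,y]]$. Hence we
may replace $F$ by the constant family $F_K\times_KY$. But then $H$ arises by
flat base change from the reduced locus $H(\D)$ for $F_K$, which is smooth by
Theorem~\ref{thmImage}(3).
\end{proof}

\appendix
\section{A few examples}\label{ap:eg}

This appendix computes $n(\D)$ for some familiar diagrams, and exhibits a
singular $H(\D)$ in each positive characteristic.

\begin{eg}\label{egOld}
Suppose the Proximity Inequality is strict at every vertex. Then all the stems
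have length $1$; so $n(\D)=1$, and $\Psi$ is an embedding over any base. This
case includes the diagrams of \cite[Prps.~5.9 and B.7]{KP11}.

The diagram $\mathbf M_{p,m}$ of \cite[Prp.~B.4]{KP11} has a root of weight
$m\ge p$, followed by a chain of $p$ vertices of weight $1$, all proximate to
the root. The first of them is the only terminal head $V$, and $j_V=\nu_V=p$.
So in characteristic $p$, the tangent map has a kernel of dimension $1$, as
Tyomkin found. Moreover, $\Psi$ has degree $p$, and $H(\D)$ is smooth.
\end{eg}

\begin{eg}\label{egADE}
For the minimal diagrams of the simple curve singularities, the values of
$n(\D)$ are as follows:
$$\begin{array}{c|ccccccc}
\D&A_{2i-1}&A_{2i}&D_{2i}&D_{2i+1}&E_6&E_7&E_8\\\hline
n(\D)&i&2&1&2&3&1&1
\end{array}$$
For instance, $A_{2i-1}$ is a single stem of length $i$. In $E_7$, the weights
are $3,2,1$; so all the stems have length $1$. In $E_8$, the weights are
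$3,2,1,1$, and the terminal head is the third vertex, a satellite. None of
these diagrams has a wild head; so $H(\D)$ is smooth in every characteristic.
\end{eg}

\begin{eg}\label{egSing}
Let $K$ have characteristic $p>0$. Let $\D$ be a chain of $p$ vertices of
weight $p$ followed by $p^2$ vertices of weight $1$. Let the first $p$ of the
latter be proximate to the last vertex of weight $p$, and let there be no
other satellites. There are two heads: the root $P$, and the first vertex $V$
of weight $1$. We have $g_P=j_V=p$ and $\nu_V=p^2$. So $V$ is wild, $P$ is
critical, and $H(\D)$ is not normal. Doubling the weights gives a minimal
diagram with the same properties.

For a cluster with $\phi_V=X^p+cX^{p+1}$, Theorem~\ref{thmFiber} gives
$$B_\bt=K[s]\big/\bigl(s^{p^2},\,cs^p\bigr)
 \quad\text{where } s_V=s\text{ and }s_P=s^p.$$
So the length of the fiber jumps from $p$ to $p^2$ at $c=0$. There the root
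moves along the fiber, although it does not move to first order.

For $p=2$, the jump can be seen by hand. On the affine plane, the cluster with
$c=0$ has the ideal
$$I=(y^2+x^5,\ x^4y,\ x^6),$$
of colength $10$. Over $K[s]/(s^4)$, substitute $x+s^2$ for $x$ and $y+sx^2$
for $y$. The three generators become $y^2+x^5$ and $x^4y+sx^6$ and $x^6$. So
this substitution moves the origin, yet preserves $I$. The fiber of $\Psi$
over $I$ has length $4$, whereas $\Psi$ has degree $2$. Thus $I$ is a singular
point of $H(\D)\subset\Hilb^{10}_{\mathbb A^2/K}$.
\end{eg}

\end{document}
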